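\documentclass{article}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumerate}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\UW}{UW}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\cB}{\overline{B}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\title{Bi-Lipschitz Pieces for Maps into Bounded Turning Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
G.~C.~David proved that Lipschitz maps between Ahlfors $s$-regular, linearly locally contractible, oriented $d$-manifolds split quantitatively into bi-Lipschitz pieces, provided that all weak tangents of the target are manifolds. We remove this proviso, together with most of the other hypotheses. The target may be any topological $d$-manifold of bounded turning. The source need only be a compact space of finite mass whose balls obey lower bounds for mass and for Urysohn width. For an error $\epsilon$, the bi-Lipschitz constant has the optimal order $1/\epsilon$. For Ahlfors regular sources the number of pieces is at most $\exp(\epsilon^{-s+o(1)})$, and in general the exponent $s$ cannot be lowered.
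\end{abstract}

\tableofcontents

\section{Introduction}

When does a Lipschitz map become bi-Lipschitz after a set with small image is discarded and the rest of the domain is cut into boundedly many pieces? For maps from a Euclidean cube to a Euclidean space this is always possible, by work of G.~David \cite{Da88} and Jones \cite{Jo88}. Schul \cite{Sc09} allowed an arbitrary metric target, and Meyerson \cite{Me13} and Li \cite{Li15} treated Carnot groups.

These settings all have some form of differentiation. G.~C.~David \cite{GCD16} found that topology can take its place. He obtained the decomposition for maps $X\to Y$ between complete, oriented, Ahlfors $s$-regular, linearly locally contractible $d$-manifolds, under the further hypothesis that every weak tangent of $Y$ is again a $d$-manifold. His constants come from a compactness argument, and they depend on the space $Y$ itself.

We show that the hypothesis on weak tangents is unnecessary. The target need not be oriented, Ahlfors regular, doubling or linearly locally contractible either, and the source need not be a manifold. Our main result is as follows; the terms are defined in Subsection \ref{definitions}.

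\begin{thm}\label{main}
Let $d\in\mathbb N$, $s\geq d$ and $L\geq 1$. Let $(X,d_X)$ be a compact metric space of diameter at most $1$, with a finite Borel measure $\mu$, such that
\begin{equation}\label{hyp}
\mu(B(x,r))\geq r^s\quad\text{and}\quad \UW_{d-1}(\cB(x,r))\geq r/L
\end{equation}
for all $x\in X$ and $0<r\leq 1$. Let $(Y,\rho)$ be an $L$-bounded turning topological $d$-manifold, and let $f:X\to Y$ be $1$-Lipschitz.

Then for each $0<\epsilon\leq 1/2$ there are Borel sets $E_1,\dots,E_l\subset X$ such that
\begin{gather}
\rho(f(x),f(x'))\geq \epsilon\, d_X(x,x')\quad\text{for all } i \text{ and all } x,x'\in E_i,\label{lower}\\
\HH^s_\infty\Big(f\Big(X\setminus\bigcup_i E_i\Big)\Big)\leq C\epsilon\,\mu(X),\label{error}\\
l\leq \exp\big(CD\,\epsilon^{-s}\log^{2s+4}(1/\epsilon)\big).\label{number}
\end{gather}
Here $C$ depends only on $s$ and $L$, and
$$D=\min\Big\{\frac1\epsilon,\ \sup_{x\in X,\,r>0}\frac{\mu(B(x,r))}{r^s}\Big\}.$$
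\end{thm}

Thus $D$ is bounded when $\mu$ is Ahlfors regular, and in every case $l$ is bounded in terms of $s$, $L$ and $\epsilon$ alone.

\subsection{Definitions}\label{definitions}

Open and closed balls are written $B(x,r)$ and $\cB(x,r)$. Manifolds have no boundary. Hausdorff measure is $\HH^s$, and the Hausdorff content $\HH^s_\infty(E)$ is the infimum of $\sum(\diam U_i)^s$ over all countable covers of $E$. A space $X$ is \emph{Ahlfors $s$-regular} if $\HH^s(B(x,r))$ is uniformly comparable to $r^s$ for $r\leq\diam X$.

\begin{definition}
The \emph{Urysohn width} $\UW_{d-1}(K)$ of a compact metric space $K$ is the infimum of those $\delta$ for which $K$ has a finite open cover by sets of diameter at most $\delta$, with no point in more than $d$ of the sets.
\end{definition}

The second condition in \eqref{hyp} therefore says, in a scale-invariant way, that all balls have topological dimension at least $d$.

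\begin{definition}
A metric space $(Y,\rho)$ is \emph{$L$-bounded turning} if any two points with $\rho(y,y')<1/L$ are joined by a path of diameter at most $L\rho(y,y')$. It is \emph{linearly locally contractible} (LLC), with constants $L_0$ and $r_0$, if $B(y,r)$ contracts to a point within $B(y,L_0r)$ whenever $r<r_0$.
\end{definition}

All LLC spaces and all length spaces are bounded turning.

A set is \emph{$r$-separated} if its points have mutual distances at least $r$. It is \emph{$r$-connected} if any two of its points are joined by a finite sequence in the set with steps at most $r$. The maximal $r$-connected subsets of a set are its \emph{$r$-components}. They are relatively open and closed, and a subset of a compact space has only finitely many.

\subsection{Background and results}

We first specialize to the setting of \cite[Theorem 1.1]{GCD16}, which is phrased in terms of the dyadic cubes of an Ahlfors regular space. All we need to know is that a $0$-cube is a union of $j$-cubes for each $j\leq0$, and that a $j$-cube has diameter at most $C2^j$ and contains a ball of radius $2^j/C$.

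\begin{cor}\label{manifolds}
Let $X$ be a complete, Ahlfors $s$-regular, LLC topological $d$-manifold. Let $Y$ be a complete, bounded turning topological $d$-manifold with $\HH^s(B(y,r))\leq C_0r^s$ for all balls. Let $z$ be a Lipschitz map from a $0$-cube $I_0\subset X$ to $Y$, and let $0<\epsilon\leq1/2$. Then $z$ is $(C/\epsilon)$-bi-Lipschitz on each of at most $\exp(C\epsilon^{-s}\log^{2s+4}(1/\epsilon))$ measurable sets $E_i\subset I_0$ with
$$\HH^s\Big(z\Big(I_0\setminus\bigcup_iE_i\Big)\Big)<\epsilon\,\HH^s(I_0).$$
Here $C$ depends only on $s$, $d$ and the constants in the hypotheses.
\end{cor}

When $s=d$, finite volume can replace Ahlfors regularity of the source.

\begin{cor}\label{finite}
Let $X$ be a compact LLC topological $d$-manifold with $\diam X\leq1$ and $\HH^d(X)<\infty$. Then Theorem \ref{main} applies to $X$ with $s=d$ and $\mu=C\HH^d$. The constants $C$ and $L$ needed for \eqref{hyp} depend only on $d$ and the LLC constants.
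\end{cor}

The linear relation between \eqref{lower} and \eqref{error} is optimal. Indeed, for the map $(x_1,\dots,x_d)\mapsto(\epsilon x_1/2,x_2,\dots,x_d)$ of a cube, every Borel set satisfying \eqref{lower} is null, while the image has content comparable to $\epsilon$. For the number of pieces we have the following lower bound.

\begin{thm}\label{sharp}
Let $d\in\mathbb N$ and $s\geq d$. There is $L=L(s,d)$ such that for every $C_1\geq1$ there is $c>0$ with the following property. For each $0<\epsilon<c$ there are $X,\mu,Y,f$ as in Theorem \ref{main}, with $\mu(B(x,r))\leq Lr^s$ for all balls, for which \eqref{lower} and \eqref{error} with $C=C_1$ force
$$l\geq\exp\big(c\,\epsilon^{-(s-d+1)}\big).$$
\end{thm}

Taking $d=1$ shows, for every $s\geq1$, that \eqref{number} is sharp for Ahlfors regular sources, up to the logarithmic factor. For a fixed $d\geq2$ we do not determine where in $[s-d+1,s]$ the best exponent lies. The sources in Theorem \ref{sharp} are not manifolds.

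To our knowledge, the theorem of \cite{GCD16} has remained the most general one for fractal manifolds, that is, for $s>d$. Some restriction on the target is necessary there, by examples of Le Donne, Li and Rajala \cite{LLR}. Other later work concerns qualitative decompositions \cite{Ba24, DK}, or the case $s=d$. In that case Bate, Hyde and Schul \cite{BHS} developed a theory of uniformly rectifiable metric spaces. Basso, Marti and Wenger \cite{BMW} proved that the spaces of Corollary \ref{finite} are rectifiable when they are orientable and smoothable.

The proof in \cite{GCD16} verifies a criterion of G.~David \cite{Da88} and Semmes \cite{Se00}. It passes to a Gromov--Hausdorff limit and applies a theorem of Bonk and Kleiner \cite{BK02} in a chart of the limiting target, which is why the tangents must be manifolds. We take no limits. Instead we count the topologically essential parts of $f^{-1}(B(y,t))$, in the spirit of the essential multiplicity of Rad\'o and Reichelderfer \cite{RR55}. This count cannot drop as $t$ decreases, and it is bounded for most $y$. The width condition forces it to increase near any place where $f$ fails to be open, unless a definite portion of that place has already been discarded. This step is our quantitative substitute for the Bonk--Kleiner theorem, and it gives a Carleson estimate for the failures of openness. As in \cite{Da88}, openness turns nearly equal values into equal ones. A randomized form of the coding argument of \cite{Jo88} then produces the pieces.

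\section{The main tools}\label{tools}

In this section $(Y,\rho)$ is a metric space that is a topological $d$-manifold, $K$ is a compact metric space, and $f:K\to Y$ is continuous. We use the standard homogeneity of a connected manifold: its compactly supported homeomorphisms can move any point to any other, and any finite set into any non-empty open set.

\subsection{Essential sets}

The following variant of Alexandroff's notion of an essential map requires no orientation.

\begin{definition}
Let $V\subset Y$ be non-empty, open and connected, and let $U$ be relatively open and closed in $f^{-1}(V)$. A \emph{modification} is a continuous map $g:U\to V$ that agrees with $f$ outside a compact subset of $U$. We call $U$ \emph{essential} over $V$ if every modification is onto $V$, and \emph{inessential} otherwise.
\end{definition}

Since $U$ is open in $K$, a modification extended by $f$ is continuous on $K$.

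\begin{lemma}\label{essential}
Let $U$ and $V$ be as above.
\begin{enumerate}[\normalfont (i)]
\item If $U$ is essential, then $f(U)=V$.
\item If $U$ is inessential, then each point of $V$ is omitted by some modification. Consequently, a finite disjoint union of inessential sets is inessential.
\item If $U$ is essential and $V'\subset V$ is non-empty, open and connected, then $U\cap f^{-1}(V')$ is essential over $V'$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), note that $f|_U$ is a modification. For (ii), compose a non-surjective modification with a homeomorphism of $V$, supported in a compact set $S$, that takes an omitted point to the given one. The result is a modification because $U\cap f^{-1}(S)$ is compact. For (iii), a modification over $V'$ that omits a point of $V'$ extends by $f$ to a modification over $V$ that omits the same point.
\end{proof}

\subsection{Lowering the dimension of the image}

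\begin{lemma}\label{push}
Let $y_1,\dots,y_n\in Y$ and $t>0$. Suppose that the balls $B(y_i,t)$ are connected and disjoint, and that the balls $B(y_i,3t)$ are connected and cover $f(K)$. If each $f^{-1}(B(y_i,t))$ is inessential over $B(y_i,t)$, then there is a continuous $g:K\to Y$ with
$$\dim g(K)\leq d-1\quad\text{and}\quad \sup_K\rho(f,g)\leq 15\,t\log_2^2(2n).$$
\end{lemma}
\begin{proof}
\emph{Step 1: making holes.} Modify $f$ over each $B(y_i,t)$ so as to omit $y_i$. This gives a map $f_1$, within $2t$ of $f$, whose compact image $E\subset\bigcup B(y_i,3t)$ contains no $y_i$. Each $B(y_i,3t)$ is an increasing union of connected, relatively compact open sets containing $y_i$. Choose such sets $V_i$ large enough to cover $E$, and let $K_0=\bigcup\overline{V_i}$.

\emph{Step 2: radial projections.} Cover $K_0$ by closed cubes $Q_1,\dots,Q_q$, each lying in a chart. Subdivide each into small cubes of diameter less than $t/q$. The union $S$ of the boundaries of all the small cubes is compact and nowhere dense, and $\dim S\leq d-1$ by the sum theorem \cite{HW}. Choose a point outside $S$ in each small cube, and let $F$ be the finite set of these points.

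Define $p_j:Y\setminus F\to Y\setminus F$ to be the identity off $Q_j$ and, on each small cube of $Q_j$, the radial projection from the chosen point to the boundary. This map is continuous and sends $Q_j\setminus F$ into $S$. Hence $p=p_q\circ\dots\circ p_1$ moves points by at most $t$ and sends $K_0\setminus F$ into $S$.

It remains to move $F$ into the holes without accumulating too much displacement.

\emph{Step 3: grouping the sets $V_i$.} We use the ball-growing argument from the theory of network decompositions (see \cite{LS93}). Join $i$ to $j$ if $V_i\cap V_j\neq\emptyset$. In this graph, pick a vertex and let $\mathcal B_k$ be the ball of radius $k$ about it. Take the least $k\geq0$ with $\#\mathcal B_{k+1}\leq2\#\mathcal B_k$; then $k\leq\log_2n$. Declare $\mathcal B_k$ a group, delete $\mathcal B_{k+1}$, and continue in the remaining graph until nothing is left. The groups formed in this round are connected and pairwise non-adjacent, and they contain at least half of the vertices. Now start a new round with the graph induced on the ungrouped vertices. After at most $\log_2(2n)$ rounds, every vertex is in a group.

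To each group associate the union $W$ of its sets $V_i$. Each $W$ is open and connected, has diameter at most $12t\log_2(2n)$, and is not contained in $E$. The sets $W$ from one round are disjoint.

\emph{Step 4: moving $F$.} For each round in turn, apply a homeomorphism of $Y$ that is supported in the sets $W$ of that round and pushes the current points of $F$ lying in $W$ into $W\setminus E$. A point of $F$ that is outside $E$ at some stage stays outside $E$. A point that is in $E$ stays fixed until its first set $W$ is treated. So the composition $h$ satisfies $h(F)\cap E=\emptyset$. It preserves $\bigcup V_i$ and moves points by at most $12t\log_2^2(2n)$. Thus $h^{-1}(E)\subset K_0\setminus F$, and $g=p\circ h^{-1}\circ f_1$ has the required properties.
\end{proof}

\section{Setting up the proof of Theorem \ref{main}}

In this section and the next, $C$ denotes constants depending only on $s$ and $L$.

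We first arrange that small balls in $Y$ are connected. Let
$$\rho'(y,y')=L^{-1}\min\{1,\inf_\gamma\diam\gamma\},$$
where $\gamma$ ranges over the paths from $y$ to $y'$. This is a metric whose open balls of radius at most $1/L$ are path connected. Moreover $L^{-1}\min\{1,\rho\}\leq\rho'\leq\rho$. In particular $\rho\leq L\rho'$ on $f(X)$, so it suffices to prove the conclusions for $\rho'$. From now on we write $\rho$ for $\rho'$.

Put
$$m=(48\cdot3^s\epsilon)^{-1},\qquad \Lambda=2\cdot3^sm,\qquad\text{so that}\quad\epsilon=1/(24\Lambda).$$
We may assume $m\geq3$. Otherwise we discard all of $X$, since $\HH^s_\infty(f(X))\leq1\leq\mu(X)$.

Next we remove the points over which $f$ compresses too much, a familiar step (compare \cite[Chapter 12]{DS97} and \cite{Sc09}). Define the closed sets
$$G=\{y\in Y:\mu(f^{-1}(B(y,r)))\leq mr^s\text{ for all }r>0\},\qquad A=f^{-1}(G).$$
The $5r$-covering lemma gives
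\begin{equation}\label{content}
\HH^s_\infty(Y\setminus G)\leq10^s\mu(X)/m,\qquad \HH^s_\infty(f(Z))\leq10^s\mu(Z)
\end{equation}
for Borel $Z\subset X$. The second bound uses \eqref{hyp} and the outer regularity of $\mu$. Since $B(x,r)\subset f^{-1}(B(f(x),r))$ and $m\leq1/\epsilon$, we also have
\begin{equation}\label{upper}
\mu(B(x,r))\leq Dr^s\quad\text{for all }x\in A,\ r>0.
\end{equation}
Note that $1\leq D\leq Cm$.

\begin{lemma}\label{count}
Let $y\in G$, $a\geq1$ and $0<r\leq1$.
\begin{enumerate}[\normalfont (i)]
\item An $r$-separated subset of $f^{-1}(B(y,ar))$ has at most $(2a+1)^sm$ points.
\item An $r$-connected subset of $f^{-1}(B(y,ar))$ has diameter at most $2(2a+1)^smr$.
\item The fiber $f^{-1}(y)$ has at most $m$ points.
\end{enumerate}
\end{lemma}
\begin{proof}
In (i), the balls of radius $r/2$ about the points are disjoint, have measure at least $(r/2)^s$, and map into $B(y,(a+\frac12)r)$. The same argument with small balls about points of the fiber gives (iii). For (ii), let $x,x'$ lie in the set. The function $d_X(x,\cdot)$ takes a value in $[2jr,(2j+1)r]$ on the set for each integer $0\leq j\leq d_X(x,x')/(2r)$. This yields more than $d_X(x,x')/(2r)$ points that are $r$-separated, and (i) applies.
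\end{proof}

A \emph{scale} is a number $t=2^{-k}$ with $k\geq0$ an integer. For $x\in A$ and a scale $t$, call $(x,t)$ \emph{good} if
$$f(\cB(x,\Lambda t))\supset B(f(x),t),$$
and \emph{bad} otherwise. The heart of the proof is the following Carleson estimate.

\begin{prop}\label{carleson}
Let $x_0\in X$ and $0<R\leq1$. For each scale $t\leq R$, let $S_t\subset A\cap\cB(x_0,R)$ be a $t/8$-separated set of points $x$ for which $(x,t)$ is bad. Then
$$\sum_{t\leq R}t^s\,\#S_t\leq\Theta\,\mu(B(x_0,3R)),\qquad\text{where }\Theta=Cm^s\log^{2s+2}m\geq m.$$
\end{prop}

\begin{lemma}
Proposition \ref{carleson} implies Theorem \ref{main}.
\end{lemma}
\begin{proof}
For each scale $t$, choose a maximal $t/8$-separated set $N_t\subset A$ and a Borel map $\pi_t:A\to N_t$ with $d_X(x,\pi_t(x))<t/8$. A \emph{node} is a pair $(z,t)$ with $z\in N_t$. The \emph{nodes of} $x\in A$ are the pairs $(\pi_t(x),t)$.

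\emph{Step 1: most points have few bad nodes.} This is a John--Nirenberg argument. A \emph{chain} is a sequence of bad nodes $(z_1,t_1),\dots,(z_j,t_j)$ with $t_{i+1}<t_i$ and $d_X(z_i,z_{i+1})\leq t_i/4$. The \emph{depth} of a bad node is the largest length of a chain ending there. Let $T_j$ be the sum of $t^s$ over all bad nodes $(z,t)$ of depth at least $j$. Proposition \ref{carleson} with $R=1$ gives $T_1\leq\Theta\mu(X)$.

Suppose $(z',t')$ has depth at least $j$. The $j$th term $(z,t)$ of a longest chain ending at $(z',t')$ has depth exactly $j$, and it satisfies $t'\leq t$ and $d_X(z,z')\leq t$. Apply Proposition \ref{carleson} to $\cB(z,t)$ for each node $(z,t)$ of depth $j$, and use \eqref{upper}. This gives
$$T_j\leq3^sD\Theta\,(T_j-T_{j+1}),\quad\text{hence}\quad T_{j+1}\leq e^{-j/(3^sD\Theta)}\,\Theta\mu(X).$$
The bad nodes of a point form a chain. So the points with more than $j$ bad nodes are covered by the balls $B(z,t)$ of the nodes of depth greater than $j$, and they have measure at most $DT_{j+1}$. Therefore, outside a set $Z_1$ with $\mu(Z_1)\leq\mu(X)/m$, each point of $A$ has at most $CD\Theta\log m$ bad nodes.

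\emph{Step 2: conflicts.} Say that two nodes $(z,t)$ and $(z',t)$ of the same scale \emph{conflict} if
$$\rho(f(z),f(z'))<t/2\quad\text{and}\quad2\Lambda t\leq d_X(z,z')\leq8\Lambda t.$$
If $x,x'\in A$ violate \eqref{lower}, then their nodes conflict at the scale $t$ with $3\Lambda t\leq d_X(x,x')<6\Lambda t$, because $\rho(f(x),f(x'))<t/4$. By Lemma \ref{count}(i), a node conflicts with at most $9^sm$ others.

Suppose that a node of $x$ conflicts with a good node $(z',t)$. Then $f(x)\in B(f(z'),t)$, so $f(x)=f(x'')$ for some $x''\in\cB(z',\Lambda t)$. This point satisfies $\Lambda t/2\leq d_X(x,x'')\leq10\Lambda t$, which for a given $x''$ allows at most five scales. By Lemma \ref{count}(iii), at most $5m$ nodes of $x$ conflict with a good node.

Let $b(x)$ be the number of nodes of $x$ that conflict with a bad node. By \eqref{upper},
$$\int_Ab\,d\mu\leq9^smDT_1\leq9^smD\Theta\,\mu(X).$$
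Hence $b\leq9^sm^2D\Theta$ outside a set $Z_2$ with $\mu(Z_2)\leq\mu(X)/m$.

Call a node \emph{marked} if it is bad or conflicts with a good node. Of two conflicting nodes, at least one is marked. We have shown that there are integers $J\leq CD\Theta\log m$ and $2\leq H\leq m^C$ such that, for every $x\in A\setminus(Z_1\cup Z_2)$,
\begin{itemize}
\item at most $J$ nodes of $x$ are marked, and
\item at most $H$ nodes conflict with some node of $x$.
\end{itemize}

\emph{Step 3: the pieces.} Select each node independently with probability $1/H$. Let $E$ be the Borel set of those $x\in A$ such that every marked node of $x$ is selected, and no node conflicting with a node of $x$ is selected. Two points of $E$ cannot have conflicting nodes, since one of these nodes would be marked and hence selected. So $E$ satisfies \eqref{lower}.

Each $x\in A\setminus(Z_1\cup Z_2)$ lies in $E$ with probability at least
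$$H^{-J}(1-1/H)^H\geq H^{-J}/4.$$
Take $l=\lceil4H^J\log m\rceil$ independent copies of $E$. By Fubini's theorem, some outcome $E_1,\dots,E_l$ covers $A\setminus(Z_1\cup Z_2)$ up to measure $\mu(X)/m$. Now \eqref{content} gives \eqref{error}. Finally $\log l\leq CD\Theta\log^2m$, which gives \eqref{number}.
\end{proof}

\section{Proof of Proposition \ref{carleson}}

Let $K=\cB(x_0,2R)$ and $B^*=B(x_0,3R)$. The balls $B(x,t/16)$, $x\in S_t$, are disjoint, so each scale contributes at most $16^s\mu(B^*)$ to the sum. We may therefore restrict to scales $t\leq1/(2L)$. Put
$$\kappa=\frac{c_0}{m\log^2m},$$
where $c_0=c_0(s,L)>0$ is small. In particular we require $\Lambda\kappa\leq1/40$.

For $y\in Y$ and $0<r\leq1/L$, a \emph{$(y,r)$-cluster} is an $r$-component of $K\cap f^{-1}(B(y,r))$. We call it essential if it is essential over $B(y,r)$ for the map $f|_K$. Let $n(y,r)$ be the number of essential $(y,r)$-clusters.

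\begin{lemma}\label{nested}
Suppose that $r'\leq r\leq1/L$ and $B(y',r')\subset B(y,r)$. Then each $(y',r')$-cluster lies in a $(y,r)$-cluster, and each essential $(y,r)$-cluster contains an essential $(y',r')$-cluster. In particular $n(y',r')\geq n(y,r)$.
\end{lemma}
\begin{proof}
The first statement is clear. If $U$ is an essential $(y,r)$-cluster, then $U\cap f^{-1}(B(y',r'))$ is essential by Lemma \ref{essential}(iii). It is a finite disjoint union of $(y',r')$-clusters, and one of these is essential by Lemma \ref{essential}(ii).
\end{proof}

The next lemma is the only place where the width hypothesis is used.

\begin{lemma}\label{alternative}
Let $x\in S_t$, $\tau=\kappa t$ and $K'=\cB(x,t/40)$. If $c_0$ is small enough, then either
\begin{enumerate}[\normalfont (i)]
\item some $x'\in K'$ has $\dist(x',A)\geq\tau$, or
\item for some $y\in G$, an essential $(y,\tau)$-cluster meets $K'$.
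\end{enumerate}
\end{lemma}
\begin{proof}
Suppose both fail. Let $A'=\{a\in A:\dist(a,K')<\tau\}$, and let $\{y_1,\dots,y_n\}$ be a maximal $2\tau$-separated subset of $f(A')\subset G$. The balls $B(y_i,\tau)$ are disjoint. Since (i) fails, the balls $B(y_i,3\tau)$ cover $f(K')$. Choosing a preimage of each $y_i$ in $A'$ gives a $\tau$-separated subset of $f^{-1}(B(f(x),t))$, so $n\leq(3/\kappa)^sm$ by Lemma \ref{count}(i).

Since (ii) fails, the union of the $(y_i,\tau)$-clusters that meet $K'$ is inessential. Restricting a modification to $K'$ shows that $K'\cap f^{-1}(B(y_i,\tau))$ is inessential for $f|_{K'}$. Lemma \ref{push} now gives $g:K'\to Y$ with $\dim g(K')\leq d-1$ and
$$\sup_{K'}\rho(f,g)\leq\sigma:=15\tau\log_2^2(2n)\leq Cc_0\log^2(1/c_0)\,\frac tm.$$

Cover $g(K')$ by finitely many relatively open sets of diameter at most $\sigma$, with no point in more than $d$ of them. Let $O\subset K'$ be the preimage under $g$ of one of these sets. Then $\diam f(O)\leq3\sigma$. Every point of $O$ is at distance less than $\tau\leq\sigma$ from $A$, so $f(O)\subset B(y,4\sigma)$ for some $y\in G$. By Lemma \ref{count}(ii), the $\sigma$-components of $O$ have diameter at most $2\cdot9^sm\sigma$.

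These components, for all the sets $O$, form a finite open cover of $K'$ with no point in more than $d$ sets. Hence
$$\frac t{40L}\leq\UW_{d-1}(K')\leq Cc_0\log^2(1/c_0)\,t,$$
which is false for small $c_0$.
\end{proof}

Let $S_t^1$ consist of the points of $S_t$ that satisfy (i), and let $S_t^2=S_t\setminus S_t^1$.

For $x\in S_t^1$, the ball $B(x',\kappa t/2)$ lies in $B(x,t/16)$, so these balls are disjoint for fixed $t$. On such a ball we have $\kappa t/2<\dist(\cdot,A)<t$, and a given point satisfies these inequalities for at most $C\log m$ scales. Therefore
\begin{equation}\label{first}
\sum_t(\kappa t)^s\,\#S_t^1\leq C\log m\;\mu(B^*).
\end{equation}

For $x\in S_t^2$, choose a point $y_{x,t}\in G$ and an essential $(y_{x,t},\kappa t)$-cluster $U_{x,t}$ as in (ii). By Lemma \ref{count}(ii), $\diam U_{x,t}\leq\Lambda\kappa t\leq t/40$. Thus $U_{x,t}\subset\cB(x,t/20)$, and these sets are disjoint for fixed $t$. Moreover, $U_{x,t}$ lies in the $(f(x),t)$-cluster containing $x$. That cluster is contained in $\cB(x,\Lambda t)$, again by Lemma \ref{count}(ii). Since $(x,t)$ is bad, it is inessential by Lemma \ref{essential}(i).

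So an essential cluster has appeared inside an inessential one. This makes the counting function increase.

\begin{lemma}\label{increase}
If $y\in B(y_{x,t},\kappa t/2)$ for $k$ points $x\in S_t^2$, then
$$n(y,\kappa t/2)\geq n(y,2t)+k/2.$$
\end{lemma}
\begin{proof}
Write $\tau=\kappa t$. For each of the $k$ points,
$$B(y,\tau/2)\subset B(y_{x,t},\tau)\subset B(f(x),t)\subset B(y,2t),$$
and we use Lemma \ref{nested} along these inclusions. Let $U$ be a $(y,2t)$-cluster. Suppose it contains $j$ of the $k$ sets $U_{x,t}$, and $e$ essential $(y,\tau/2)$-clusters. Then $e\geq j$, and $e\geq1$ if $U$ is essential.

Suppose that $U$ is essential and contains one of the sets $U_{x,t}$. Then $U$ contains an essential $(f(x),t)$-cluster. This is not the cluster containing $x$, so it is disjoint from $U_{x,t}$. Hence $e\geq2$, and so $e-1\geq e/2\geq j/2$.

Thus $e\geq1+j/2$ whenever $U$ is essential, and $e\geq j/2$ otherwise. Summing over $U$ proves the lemma.
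\end{proof}

Split the scales into at most $C\log m$ classes, so that $2t'\leq\kappa t/2$ whenever $t'<t$ are in the same class. Fix one class. List the balls $B(y_{x,t},\kappa t/4)$, for $t$ in the class and $x\in S_t^2$, in order of non-increasing radius. Color each in turn with the least positive integer not used for an earlier ball that meets it.

Suppose that a ball $B=B(y,\tau/4)$ in the list receives color $j$. It meets at least $j-1$ earlier balls. So $y$ lies in the doubles of at least $j$ listed balls of radius at least $\tau/4$, counting $B$ itself. Apply Lemma \ref{increase} at each of their scales, and the monotonicity of $n(y,\cdot)$ between these scales. We obtain $n(y,\tau/2)\geq j/2$.

Each essential $(y,\tau/2)$-cluster contains a preimage of $y$, and preimages in different clusters are more than $\tau/2$ apart. Choose one in each. The balls of radius $\tau/4$ about them are disjoint, lie in $B^*$, and map into $B$. Therefore
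\begin{equation}\label{color}
\mu(B^*\cap f^{-1}(B))\geq\frac j2\Big(\frac\tau4\Big)^s.
\end{equation}
Since $y\in G$, this forces $j\leq2m$. The balls of color $j$ are disjoint, so \eqref{color} also bounds the sum of $\tau^s$ over them by $C\mu(B^*)/j$. Summing over colors and classes gives
\begin{equation}\label{second}
\sum_t(\kappa t)^s\,\#S_t^2\leq C\log^2m\;\mu(B^*).
\end{equation}
As $\kappa^{-s}=Cm^s\log^{2s}m$, estimates \eqref{first} and \eqref{second} prove Proposition \ref{carleson}. Theorem \ref{main} follows. \qed

\section{Consequences of Theorem \ref{main}}

The corollaries rest on a standard fact, whose proof goes back to Gromov's work on the filling radius \cite{Gr83}.

\begin{lemma}\label{wide}
Let $X$ be an LLC topological $d$-manifold, with constants $L_0$ and $r_0$. If $r<r_0$ and $\cB(x,r)$ is compact, then $\UW_{d-1}(\cB(x,r))\geq cr$, where $c=c(d,L_0)>0$.
\end{lemma}
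\begin{proof}
Suppose the width is less than $\delta r$, with $\delta$ small. A partition of unity gives a map $\phi$ from $\cB(x,r)$ to the nerve $P$ of a corresponding cover, and $\dim P\leq d-1$. Send each vertex of $P$ to a point of its set, and extend over the skeleta using the LLC property. This gives $\psi:P\to X$ such that images of simplices have diameter at most $C\delta r$ and $\psi\phi$ moves points by at most $C\delta r$. Here $C=C(d,L_0)$.

Represent the mod $2$ fundamental class of $(B(x,r),B(x,r)\setminus\cB(x,r/2))$ by a map $\alpha$ on a finely subdivided finite $d$-complex $(\Sigma,\partial\Sigma)$. Extending over the cells of $\Sigma\times[0,1]$ in the same way gives a homotopy from $\alpha$ to $\psi\phi\alpha$ that moves points by at most $C\delta r$. Let $P'$ be the union of the closed simplices whose $\psi$-images miss $x$. For small $\delta$, the homotopy keeps $\partial\Sigma$ away from $x$, and $\phi\alpha(\partial\Sigma)\subset P'$. So the generator of $H_d(X,X\setminus\{x\};\mathbb Z_2)$ comes from $H_d(P,P';\mathbb Z_2)=0$, a contradiction.
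\end{proof}

\begin{proof}[Proof of Corollary \ref{manifolds}]
The closure of $I_0$ is compact, and $z$ extends to it because $Y$ is complete. A ball of radius $r\leq1$ centered in $\overline{I_0}$ contains a subcube of $I_0$ of comparable size. Hence it contains a ball of $X$ of radius $cr$ that lies in $I_0$. By Lemma \ref{wide} and Ahlfors regularity, $\overline{I_0}$ satisfies \eqref{hyp} once its metric and the measure $\HH^s|_{I_0}$ are multiplied by suitable constants. Rescale $Y$ so that $z$ is $1$-Lipschitz. The mass bound on $Y$ gives $\HH^s\leq C\HH^s_\infty$ there. Now apply Theorem \ref{main} with a small constant multiple of $\epsilon$, noting that $D\leq C$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{finite}]
Lemma \ref{wide} gives the width bound. The mass bound then follows from the inequality $\UW_{d-1}(K)^d\leq C(d)\HH^d_\infty(K)$. This holds for every compact metric space $K$ by a theorem of Liokumovich, Lishak, Nabutovsky and Rotman \cite{LLNR}.
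\end{proof}

\section{Counterexamples}

\subsection{Proof of Theorem \ref{sharp}}

We rearrange the digits of a Cantor set, in the spirit of the examples in \cite[Chapter 14]{DS97}. To give the space positive width we fill some of its gaps, which costs very little mass.

Put $p=s-d+1$. Fix integers $h,T\geq2$, to be chosen at the end, and let
$$m=2^h,\quad N=\lfloor m^p\rfloor,\quad\theta=\tfrac12\big(1-\tfrac1m\big),\quad r_k=\theta^k,\quad n_k=\lfloor kp\log_2(1/\theta)\rfloor.$$
Then $r_k^p\leq2^{-n_k}<2r_k^p$ and $n_k>n_{k-1}$. In the four steps below, $c$ and $C$ depend only on $s$ and $d$.

\medskip\noindent\emph{Step 1: the space.} A \emph{vertex} is a string of $n_N$ bits, of which $n_k-n_{k-1}$ have \emph{level} $k$, for $1\leq k\leq N$. One bit $u_k$ of each level is called \emph{horizontal}, and the others \emph{vertical}. Set $w=\sum_ku_k(1-\theta)r_{k-1}$. The distance between two vertices is $\max\{|w-w'|,r_{k-1}\}$, where $k$ is the first level at which their vertical bits differ. If there is no such level, it is $|w-w'|$. When the horizontal bits first differ at level $k$, we have
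\begin{equation}\label{gap}
r_{k-1}/m+r_N\leq|w-w'|\leq r_{k-1}.
\end{equation}
A \emph{$k$-cell} is the set of vertices with prescribed bits of level at most $k$.

An \emph{arc of size $\ell$} is $[0,\ell^p]$ with the metric $|\cdot|^{1/p}$ and Lebesgue measure. At each vertex attach an arc of size $r_N$ by one end, and call it a \emph{leaf}. In each $k$-cell with $k<N$, consider the two vertices whose remaining vertical bits vanish and whose remaining horizontal bits are $01\dots1$ and $10\dots0$. Join them by an arc, the \emph{bridge} of the cell, whose size is their distance $r_k/m+r_N$. Give the resulting space $X_1$ the largest metric that extends those of the vertex set and the arcs. Let $\mu_1$ be the sum of the measures on the arcs.

For a $k$-cell $Q$, let $Q^*$ be the union of its leaves and the bridges of all its subcells, including its own. Then $\diam Q^*\leq5r_k$ and
$$cr_k^p\leq\mu_1(Q^*)\leq Cr_k^p\Big(1+\sum_{j=k}^{N-1}\big(m^{-p}+(r_N/r_j)^p\big)\Big)\leq Cr_k^p,$$
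because $N\leq m^p$. By downward induction on $k$, the bridges in $Q^*$ connect all vertices of $Q$ whose remaining vertical bits vanish. So $Q^*$ contains a path whose ends are at least $r_k/2$ apart (for $k=N$, the leaf).

A ball of radius $r\leq1$ contains a subarc of size $cr$ if its center lies on an arc of size at least $r/10$. Otherwise it contains a set $Q^*$ with $r_k\geq cr$. In either case it has measure at least $cr^p$, and it contains a path whose ends are at least $cr$ apart.

For the upper mass bound, note that the bridge of a $j$-cell, $j<k$, can end in a given $k$-cell only if $u_{j+1}\dots u_k$ reads $01\dots1$ or $10\dots0$ there. This happens for at most two $j$. A ball of radius $r\leq r_k$ meets at most four $k$-cells. Each arc that meets the ball either contains its center or is attached at a vertex in the ball, and it contributes measure at most $(2r)^p$. Taking the largest such $k\leq N$ gives $\mu_1(B(x,r))\leq Cr^p$.

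\medskip\noindent\emph{Step 2: the map.} The \emph{rank} of a vertical bit is its level, and the rank of $u_k$ is $k+h$. The \emph{position} of a bit is its rank, except that $u_k$ has position $k+h+T$ when $T$ divides $k$. Order the bits by position, breaking ties in a fixed way. Let $\beta(v)\in[0,1)$ be the number whose binary digits are the bits of the vertex $v$ in this order.

Let $Y_1=(\mathbb R,|\cdot|^{1/p})$, and define $f_1:X_1\to Y_1$ as follows. On vertices, $f_1(v)=\beta(v)/m$. The leaf at $v$ is mapped affinely onto $[f_1(v),f_1(v)+2^{-n_N}/m]$, and $f_1$ is affine on bridges. The images of the leaves tile $[0,1/m]$.

For $k\leq N$, at least $n_k-h-1$ bits have position at most $k$. So if two vertices agree in all these bits, the images of their leaves lie in an interval of length $2^{1-n_k}$. Such an interval has diameter at most $4r_k$ in $Y_1$. By \eqref{gap} and the inequality $\theta^h\leq1/m$, vertices at distance less than $r_k$ do agree in these bits. It follows that $f_1$ is $C$-Lipschitz on the vertex set. It is then $C$-Lipschitz on each arc, and so on $X_1$.

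\medskip\noindent\emph{Step 3: the pieces are small.} Suppose that $f_1$ multiplies distances on a set $E\subset X_1$ by at least $\eta>16\cdot2^{-T}/m$. Let $S$ be the set of vertices whose leaves meet $E$. Let $k$ be a positive multiple of $T$ with $k+h+T\leq N$.

Suppose that two vertices differ in $u_k$ and in no other bit of rank less than $k+h+T$. They agree in $u_{k+1}$, so their leaves are at distance at least
$$(1-\theta)r_{k-1}-r_{k+1}\geq r_{k-1}/4.$$
They also agree in all bits of position less than $k+h+T$. So the images of their leaves lie in a set of diameter at most
$$4r_{k+h+T-1}\leq4\cdot2^{-T}r_{k-1}/m.$$
Hence the two vertices are not both in $S$.

Consequently, once the bits of rank less than $k+h$ are fixed, at most half of the possible values of the bits with rank in $[k+h,k+h+T)$ occur in $S$. If $m$ is large in terms of $T$, there are at least $N/(2T)$ such disjoint blocks of ranks. So $S$ contains at most a fraction $2^{-N/(2T)}$ of the vertices.

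\medskip\noindent\emph{Step 4: conclusion.} Let $X=X_1\times[0,1]^{d-1}$ and $Y=Y_1\times\mathbb R^{d-1}$, with the maximum metrics. Let $\mu$ be the product measure on $X$, and let $f=f_1\times\mathrm{id}$. By Step 1, $\mu(B(x,r))$ is comparable to $r^s$ for $r\leq1$. Each such ball contains a continuous image of $[0,1]^d$ in which opposite faces are at least $cr$ apart. Lebesgue's covering theorem \cite{HW} says that in a finite open cover of $[0,1]^d$ with no point in more than $d$ sets, some set meets two opposite faces. So the closed ball has width at least $cr$.

The hypotheses of Theorem \ref{main} therefore hold after the metrics and the measure are multiplied by constants depending only on $s$ and $d$. In the unscaled spaces, \eqref{lower} becomes a lower bound $\eta=c\epsilon$, and \eqref{error} becomes an upper bound $CC_1\epsilon$. Let $m$ be the largest power of $2$ with $1/(2m)>CC_1\epsilon$. Then choose $T$, depending only on $s$, $d$ and $C_1$, so that $\eta>16\cdot2^{-T}/m$. For small $\epsilon$, the number $m$ is large in terms of $T$.

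Suppose $l\leq2^{N/(2T)-1}$. By Step 3, in each slice $X_1\times\{\xi\}$ at least half of the leaves miss $\bigcup E_i$. So $f(X\setminus\bigcup E_i)$ has outer Lebesgue measure at least $1/(2m)$. A set of diameter $\delta$ in $Y$ has Lebesgue measure at most $\delta^s$, so the content is also at least $1/(2m)$. This contradicts the choice of $m$. Hence $l>2^{N/(2T)-1}$. Since $N$ is comparable to $(C_1\epsilon)^{-p}$, Theorem \ref{sharp} follows. \qed

\subsection{The remaining hypotheses}

Each of the following changes makes Theorem \ref{main} false.

\begin{itemize}
\item \emph{Dropping bounded turning.} The construction of \cite{LLR}, applied to a snowflaked circle, gives a smaller Ahlfors regular metric of the same dimension for which the identity is bi-Lipschitz on no set of positive measure. By compactness, the target is still a topological circle.

\item \emph{Letting the target have dimension greater than $d$.} A Peano curve from $([0,1],|\cdot|^{1/2})$ onto a square is Lipschitz and has no bi-Lipschitz piece of positive measure. See \cite[Theorem 4.1]{Me13} or \cite[Section 8]{GCD16}.

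\item \emph{Replacing the mass bound by $\HH^s(X)<\infty$.} Take $d=1<s$. Let $\omega$ be the infimum of the tangent lines to $t^{1/s}$ at points $t_k$, where $t_0=1$ and $t_{k+1}/t_k\to0$. The arc $X=([0,1],\omega(|\cdot|))$ satisfies the width bound, and covers by intervals of length $t_k$ show that $\HH^s(X)\leq1$. The inclusion into $(\mathbb R,|\cdot|^{1/s})$ is $1$-Lipschitz, but $\omega(t)/t^{1/s}$ is unbounded near $0$. By Steinhaus's theorem, a set of positive Lebesgue measure realizes all small distances. So the inclusion is bi-Lipschitz on no such set.
\end{itemize}

\end{document}
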